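\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RP}{{\mathbb R\mathbb P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\letters}{\renewcommand{\theenumi}{\alph{enumi}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp bounds for generators of tropical invariant semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a permutation group of order $k$ with $r$ orbits on $n$ variables. We prove that the semifield of invariant tropical rational functions is generated by invariant polynomials of degree at most $k$. This is optimal for the regular action of every finite group. The least number of generators equals the piecewise linear embedding dimension of $\R^n/G$. For $G\neq 1$ it is at most $2n-r-1$, with equality for infinitely many groups, and for every $n\geq2$ some group needs at least $2n-6\log_2 n$ generators. Exactly $n$ generators suffice if and only if $G$ is generated by $2$-cycles, $3$-cycles and double transpositions. These results hold over every idempotent semifield.
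\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The tropical semifield}
Let $\T=\R\cup\{-\infty\}$, with addition $a\oplus b=\max\{a,b\}$ and multiplication $a\odot b=a+b$. We abbreviate $x=(x_1,\dots,x_n)$. The nonzero elements of the semifield $\T(x)$ of tropical rational functions are the continuous functions $\R^n\to\R$ with finitely many affine pieces, all with integer slopes. A subgroup $G\subseteq S_n$ acts on $\T(x)$ and on the polynomial semiring $\T[x]$ by permuting the variables.

\subsection{Invariant theory}
Noether~\cite{Noether} proved that in characteristic $0$ the invariant ring of a group of order $k$ is generated in degree at most $k$. Derksen~\cite{Derksen} showed that the tropical semiring $\T[x]^G$ is finitely generated only when $G$ is generated by $2$-cycles, but that the semifield $\T(x)^G$ is always finitely generated. We study two numbers:
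\begin{itemize}
\item $\beta(G)$, the least $d$ such that the invariant polynomials of degree $\leq d$ generate the semifield $\T(x)^G$ over $\T$;
\item $\mu(G)$, the least number of elements that generate this semifield over $\T$.
\end{itemize}

\subsection{Degrees of tropical rational invariants}
Derksen's bound is $\beta(G)\leq np_1p_2\cdots p_k$, where $k=|G|$ and $p_i$ is the $i$-th prime \cite[Theorem~1.2]{Derksen}. Kubo~\cite{Kubo} proved $\beta(G)\leq\max\{n,\binom n2\}$ and showed that the alternating group needs degree $\binom n2$. Our first result gives the optimal bound in terms of $k$.

\begin{theorem}\label{theo:1}
If $G\subseteq S_n$ has order $k$, then
$$\beta(G)\leq\min\{k,\ n(1+\log_2k)\}.$$
If $G$ has an orbit of size $k$ on the variables, then $\beta(G)=k$. There is an absolute constant $c>0$ such that, whenever $n\geq4$ and $n^2\leq k\leq n!$, some $G\subseteq S_n$ of order at most $k$ has $\beta(G)\geq c\,n\log k/\log\log k$.
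\end{theorem}

So the worst case over groups of order at most $k$ is exactly $k$ when $k\leq n$, and is determined up to a factor $O(\log\log k)$ when $n^2\leq k\leq n!$. We do not remove this factor. The proof is in Section~\ref{sec:Degree}. The bound $\beta(G)\leq k$ can also be obtained by applying Noether's argument to Kubo's theorem on multisymmetric tropical functions~\cite{Kubo}. Our proof is direct.

\subsection{Generators and separating invariants}
A $G$-invariant map is \emph{separating} if it takes different values on different orbits. Derksen \cite[Theorem~1.3]{Derksen} found $n+n!/|G|$ separating tropical polynomials. Cahill, Iverson, Mixon and Packer~\cite{CIMP} showed that $2n$ generic max filters, with real templates, are separating. From this Kubo~\cite{Kubo} obtained $2n+1$ separating tropical polynomials and the bounds $n\leq\mu(G)\leq3n$. We show that separating and generating take the same number of invariants.

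\begin{theorem}\label{theo:2}
The number $\mu(G)$ is the least $m$ for which there is a separating piecewise linear map $\R^n\to\R^m$. In particular, it is the least size of a separating subset of $\T(x)^G$. For every $m\geq\max\{\mu(G),n+1\}$, the semifield $\T(x)^G$ is generated by $m$ invariant polynomials.
\end{theorem}

The first assertion is an equivariant form of a theorem of Beynon on lattice-ordered groups~\cite{Beynon}. It lets us use topology to bound $\mu(G)$ from both sides.

\begin{theorem}\label{theo:3}
Let $n\geq 2$.
\begin{enumerate}\letters
\item If $G\subseteq S_n$ is nontrivial and has $r$ orbits on the variables, then $\T(x)^G$ is generated by $2n-r-1$ invariant polynomials.
\item If $G$ is generated by a product of $2^a+1$ disjoint $2$-cycles, with $a\geq1$, then $\mu(G)=2n-r-1$.
\item There is a subgroup $G\subseteq S_n$ such that every continuous separating map $\R^n\to\R^m$ has $m\geq2n-6\lfloor\log_2n\rfloor$.
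\end{enumerate}
Consequently
$$2n-6\log_2n\ \leq\ \max_{G\subseteq S_n}\mu(G)\ \leq\ 2n-2.$$
\end{theorem}

The exact value of this maximum remains open. Every finite generating set induces a bi-Lipschitz embedding of $\R^n/G$, because the bi-Lipschitz family of \cite[Theorem~1.3]{Derksen} is a Lipschitz function of the generators. So part (a) also lowers the target dimension in that theorem to $2n-r-1$. We have no degree bound for the generators in (a). However, Proposition~\ref{prop:few} gives $O(n^2\log^2n)$ generators of degree at most $\max\{n,\binom n2\}$, in place of the $n+n!/|G|$ used in \cite{Derksen,Kubo}.

\subsection{Noether's problem}
A \emph{double transposition} is a product of two disjoint $2$-cycles. The next theorem is a semifield counterpart of Derksen's finite generation criterion.

\begin{theorem}\label{theo:4}
We have $\mu(G)=n$ if and only if $G$ is generated by $2$-cycles, $3$-cycles and double transpositions. The semifield $\T(x)^G$ is isomorphic to $\T(x)$ over $\T$ if and only if $G$ is generated by $3$-cycles and double transpositions.
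\end{theorem}

The proof rests on a theorem of Lange~\cite{Lange}. Blum-Smith and Marques~\cite{BSM} used that theorem to show that the first of these classes consists of the permutation groups whose invariant rings are Cohen--Macaulay over all fields. Theorems~\ref{theo:2}, \ref{theo:3}(a) and~\ref{theo:4} are proved in Section~\ref{sec:Generators}, and the rest of Theorem~\ref{theo:3} in Section~\ref{sec:Separating}.

\subsection{Other semifields}
Derksen defines $\F[x]$ and $\F(x)$ for every idempotent semifield $\F$. By Lemma~\ref{lem:base}, all of our statements about degrees and numbers of generators remain true when $\T$ is replaced by $\F$.

\section{Tropical algebra}
\subsection{Change of semifield}
For $\alpha\in\N^n$ put $|\alpha|=\sum_i\alpha_i$ and
$$T_\alpha=\Tr_G(x^\alpha)=\bigoplus_{g\in G}g\cdot x^\alpha.$$
Every element of $\F[x]^G$ is an $\F$-linear combination of the $T_\alpha$, and $\F(x)^G$ is the quotient semifield of $\F[x]^G$ \cite[\S3.1, \S4.2]{Derksen}. Let $\B=\{{\bf0},{\bf1}\}$ be the boolean semifield. The inclusion $\B\to\F$ and the map $\F\to\B$ sending all nonzero elements to ${\bf 1}$ extend to equivariant homomorphisms $\iota:\B(x)\to\F(x)$ and $\Pi:\F(x)\to\B(x)$ with $\Pi\iota=\mathrm{id}$. Both preserve polynomials and their degrees.

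\begin{lemma}\label{lem:base}
The map $\iota$ sends generating sets of $\B(x)^G$ to generating sets of $\F(x)^G$ over $\F$. The map $\Pi$ sends generating sets of $\F(x)^G$ over $\F$ to generating sets of $\B(x)^G$.
\end{lemma}
\begin{proof}
The $T_\alpha$ generate $\F(x)^G$ over $\F$ and lie in $\iota(\B(x)^G)$. This gives the first claim. The second follows from $\Pi(\F)=\B$ and $\Pi(\F(x)^G)=\B(x)^G$.
\end{proof}

From now on we work over $\B$. A map is \emph{piecewise linear} (PL) if it is continuous and its domain is a finite union of polyhedra on which it is affine. Real coefficients are allowed. A PL map is \emph{conical} if it is positively homogeneous. The nonzero elements of $\B(x)$ form the group $\LL$ of conical functions $\R^n\to\R$ with integer slopes (see~\cite{Beynon}). The nonzero polynomials are the convex functions in $\LL$ with nonnegative slopes. In particular
$$T_\alpha(v)=\max_{g\in G}\langle\alpha,gv\rangle.$$
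A subset of $\LL^G$ generates if every element of $\LL^G$ can be obtained from it and $0$ using $+$, $-$, $\max$ and $\min$.

We write $\varepsilon_1,\dots,\varepsilon_n$ for the standard basis of $\R^n$. The elementary symmetric polynomial $e_i$ is the sum of the $i$ largest coordinates.

\subsection{A criterion for generation}
The following lemma is a form of Baker--Beynon duality~\cite{Beynon}. A similar penalty formula appears in~\cite{Kubo}.

\begin{lemma}\label{lem:criterion}
Suppose that $f_1,\dots,f_m\in\LL^G$ and that $f=(f_1,\dots,f_m)$ is separating. Suppose also that $\R^n$ is a finite union of rational polyhedral cones, on each of which every $x_i$ agrees with an integer linear combination of $f_1,\dots,f_m$. Then $f_1,\dots,f_m$ generate.
\end{lemma}
\begin{proof}
Let $h\in\LL^G$. After subdividing, we may assume that the cones have dimension $n$ and that $f$ and $h$ are linear on each of them. On a cone $C$ we have $h=\ell_C(f)$ for an integer linear form $\ell_C$. The rational cone $f(C)$ is defined by inequalities $\lambda_1\leq0,\dots,\lambda_s\leq0$ with integer linear forms $\lambda_i$. Put
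$$u_C=\max\{0,\lambda_1(f),\dots,\lambda_s(f)\}.$$
Since $f$ is separating, the zero set of $u_C$ is $GC$. The invariant function $\ell_C(f)-h$ vanishes on $GC$. Choose a complete simplicial fan on whose cones both functions are linear. Comparing them on its finitely many rays gives an integer $N_C$ with $|\ell_C(f)-h|\leq N_Cu_C$. So $\ell_C(f)+N_Cu_C\geq h$, with equality on $C$. Therefore $h=\min_C(\ell_C(f)+N_Cu_C)$.
\end{proof}

The second hypothesis holds whenever the family contains $e_1,\dots,e_n$. Indeed, on each chamber $x_{\sigma(1)}\geq\cdots\geq x_{\sigma(n)}$ we have $x_{\sigma(i)}=e_i-e_{i-1}$, where $e_0=0$.

\section{Degree bounds}\label{sec:Degree}
\subsection{Noether's bound}
\begin{theorem}\label{theo:Noether}
The polynomials $T_\alpha$ with $|\alpha|\leq|G|$ are separating and generate.
\end{theorem}
\begin{proof}
For $v\in\R^n$ and $g\in G$ put $d_v(g)=\max_i(gv-v)_i$. The coordinates of $gv-v$ have sum $0$, so $d_v(g)\geq0$. For a function $j:G\setminus\{1\}\to\{1,\dots,n\}$, let $C_j$ be the set of all $v$ with $(gv-v)_{j(g)}=d_v(g)$ for every $g\neq1$. These rational polyhedral cones cover $\R^n$.

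Fix $j$ and define $\alpha\in\N^n$ by $\langle\alpha,x\rangle=\sum_{g\neq1}(gx)_{j(g)}$. Then $|\alpha|=|G|-1$. For $v\in C_j$ and $h\in G$ we have
\begin{align*}
\langle\alpha,hv-v\rangle&=\sum_{g\neq1}(ghv-v)_{j(g)}-\sum_{g\neq1}(gv-v)_{j(g)}\\
&\leq\sum_{g\neq1}d_v(gh)-\sum_{g\neq1}d_v(g)=-d_v(h).
\end{align*}
Hence $\langle\alpha,hv-v\rangle\leq0$ and $\langle\alpha+\varepsilon_i,hv-v\rangle\leq0$ for all $i$. This gives
\begin{equation}\label{eq:deep}
T_\alpha(v)=\langle\alpha,v\rangle,\qquad T_{\alpha+\varepsilon_i}(v)=\langle\alpha,v\rangle+v_i\qquad(v\in C_j).
\end{equation}
In particular $x_i=T_{\alpha+\varepsilon_i}-T_\alpha$ on $C_j$.

Now suppose that $v\in C_j$ and that $T_\gamma(w)=T_\gamma(v)$ whenever $|\gamma|\leq|G|$. After moving $w$ within its orbit we have $\langle\alpha,w\rangle=T_\alpha(w)=\langle\alpha,v\rangle$. By~\eqref{eq:deep},
$$\langle\alpha,w\rangle+w_i\leq T_{\alpha+\varepsilon_i}(w)=\langle\alpha,v\rangle+v_i,$$
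so $w_i\leq v_i$ for all $i$. Thus $\sum w_i\leq\sum v_i$, and by symmetry the two sums are equal. Hence $w=v$. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

Since $\LL^G$ separates orbits, every generating set is separating.

\subsection{A logarithmic bound}
The next proof uses a subgroup chain, as in Domokos' work on the Helly dimension~\cite{Domokos}.

\begin{proposition}\label{prop:log}
If $|G|=k$, then $\beta(G)\leq n(1+\log_2k)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:criterion} it suffices to show that $e_1,\dots,e_n$ and the $T_\alpha$ with $|\alpha|\leq n(1+\log_2k)$ are separating. Suppose that they agree at $v$ and $w$. Then $w$ is a rearrangement of $v$. Let $c_0>\cdots>c_s$ be the distinct coordinates of $v$, and for $1\leq l\leq s$ put $A_l=\{i\mid v_i>c_l\}$ and $B_l=\{i\mid w_i>c_l\}$.

Let $K\subseteq\{1,\dots,s\}$ with $|K|\leq1+\log_2k$, and let $\alpha$ be the sum of the indicator vectors of the $A_l$ with $l\in K$. The sum of the coordinates of $gw$ over $A_l$ is at most $e_{|A_l|}(v)$, with equality exactly when $gB_l=A_l$. Since
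$$T_\alpha(w)=T_\alpha(v)=\sum_{l\in K}e_{|A_l|}(v),$$
there is $g_K\in G$ with $g_KB_l=A_l$ for all $l\in K$.

The stabilizer $G_v$ is the intersection of the stabilizers of the $A_l$. A strictly decreasing chain of subgroups has at most $\log_2k$ steps, so we can choose $K$ with $|K|\leq\log_2k$ such that the stabilizers with $l\in K$ already intersect in $G_v$. For any $l$, the element $g_Kg_{K\cup\{l\}}^{-1}$ then lies in $G_v$ and so fixes $A_l$. Thus $g_KB_l=A_l$ for all $l$, and $g_Kw=v$.
\end{proof}

\subsection{Lower bounds}
An invariant polynomial of degree at most $d$ is a maximum of functions $T_\alpha$ with $|\alpha|\leq d$. So $\beta(G)>d$ if these $T_\alpha$ are not separating. Part (b) below builds on Kubo's example of the alternating group.

\begin{lemma}\label{lem:lower}
\begin{enumerate}\letters
\item The number $\beta(G)$ is at least the size of every orbit of $G$ on the variables.
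\item Let $m\geq2$, and let $G=A_m\times\Z/h\Z$ act on $\{1,\dots,m\}\times\Z/h\Z$ and fix any further variables. Then $\beta(G)\geq h\binom m2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $|\alpha|$ is less than the size of the orbit of $i$, then $\alpha$ vanishes somewhere on that orbit. So $T_\alpha(-\varepsilon_i)=0=T_\alpha(0)$.

(b) Call the sets $\{1,\dots,m\}\times\{c\}$ rows. Let $u=(1+\delta,\dots,1+m\delta)$, where $0<\delta<1/(hm^3)$, and let $u'$ be $u$ with its first two entries exchanged. Let $v$ and $w$ equal $-u$ and $-u'$ on row $0$ and vanish elsewhere. They lie in different orbits. Suppose that $|\alpha|<h\binom m2$. We have
$$-T_\alpha(v)=\min_c\min_{\sigma\in A_m}\sum_i\alpha_{\sigma(i),c}\,u_i,$$
and similarly for $w$. By the choice of $\delta$, both minima are attained on rows where the sum of $\alpha$ is smallest. This sum is less than $\binom m2$, so $\alpha$ has a repeated entry on each such row. On these rows we may therefore replace $A_m$ by $S_m$. Hence $T_\alpha(v)=T_\alpha(w)$.
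\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:1}]
The upper bounds are Theorem~\ref{theo:Noether} and Proposition~\ref{prop:log}. The case of equality follows from Lemma~\ref{lem:lower}(a). For $n^2\leq k\leq n!$, let $m$ be the largest integer with $m!\leq k/n$, and let $h=\lfloor n/m\rfloor$. Then $2\leq m<n$. The group in Lemma~\ref{lem:lower}(b) has order at most $k$ and satisfies $\beta(G)\geq n(m-1)/4$. Since $(m+1)!>k/n\geq\sqrt k$, the number $m-1$ is at least a constant multiple of $\log k/\log\log k$.
\end{proof}

\subsection{Few generators of small degree}
\begin{proposition}\label{prop:few}
For $n\geq2$ there are $O(n^2\log^2n)$ generators that are polynomials of degree at most $\max\{n,\binom n2\}$.
\end{proposition}
\begin{proof}
As in \cite[\S5]{Derksen}, we use the set $R$ of rearrangements of $(0,1,\dots,n-1)$. Let $M(v)=\max_{\alpha\in R}\langle\alpha,v\rangle$, and let $R(v)$ be the set of maximizers. This set depends only on the weak ordering of the coordinates of $v$, so there are at most $n^n$ such sets. For nonempty $S\subseteq R$ put $f_S=\max_{\alpha\in S}T_\alpha$. Then $f_S(v)=M(v)$ exactly when $S$ meets $GR(v)$.

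Suppose that $w$ is a rearrangement of $v$ and $w\notin Gv$. Then $M(v)=M(w)$. Also $GR(v)$ and $GR(w)$ are disjoint, because two rearrangements of $v$ with a common maximizer are equal. So $f_S(v)\neq f_S(w)$ if $S$ meets exactly one of these two sets.

For each positive integer $i\leq2+\log_2n!$, choose $t=\lfloor20n\ln n\rfloor+1$ independent random subsets of $R$, including each element independently with probability $2^{-i}$. Given disjoint nonempty $X,Y\subseteq R$ with $|X|\geq|Y|$, take $i$ with $1/4<2^{-i}|X|\leq1/2$. Each subset chosen for this $i$ meets $X$ and misses $Y$ with probability at least $(1-e^{-1/4})/2>1/10$. As $n^{2n}e^{-t/10}<1$, some choice works for all disjoint pairs $GR(v),GR(w)$. The resulting $f_S$, together with $e_1,\dots,e_n$, are separating. They generate by Lemma~\ref{lem:criterion}.
\end{proof}

\section{Generators and embeddings}\label{sec:Generators}
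\subsection{Admissible fans}
\begin{definition}
A fan is \emph{admissible} if it is complete, simplicial and $G$-invariant, and none of its cones contains two different points of one orbit.
\end{definition}
A rational fan is \emph{unimodular} if each cone is spanned by part of a lattice basis. A function is \emph{strictly convex} on a complete fan if it is convex and is given by different linear forms on different maximal cones. We use the standard facts that star subdivisions preserve the existence of a strictly convex function, and that every rational simplicial fan becomes unimodular after finitely many star subdivisions \cite[\S11.1]{CLS}. The following equivariant version is also standard (compare~\cite{CHS}).

\begin{lemma}\label{lem:refine}
Every finite arrangement of linear hyperplanes is refined by an admissible fan. If the hyperplanes are rational, then the fan can be chosen to be unimodular and to carry a strictly convex invariant function.
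\end{lemma}
\begin{proof}
Enlarge the arrangement so that it is invariant and contains the coordinate hyperplanes. The sum of the absolute values of its defining forms is strictly convex on its fan. Take an invariant barycentric subdivision, which is a sequence of star subdivisions, using rational barycenters in the rational case. Label each ray by the dimension of the cone whose barycenter it contains. The labels are invariant, and they are distinct on each cone. So if $v$ and $gv$ lie in one cone, then $g$ fixes the smallest face containing $v$ pointwise. Thus the fan is admissible.

In an admissible fan the star subdivisions at the points of one orbit commute, since no cone contains two of these points. Together they give an admissible fan. In the rational case we can therefore run the usual desingularization algorithm one orbit at a time. Finally, average a strictly convex function over $G$.
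\end{proof}

A sufficiently small perturbation of the ray generators of a simplicial fan gives a combinatorially isomorphic fan. A combinatorial isomorphism of simplicial fans, with chosen ray generators, extends linearly over the cones to a homeomorphism of their supports.

\begin{lemma}\label{lem:image}
Suppose that $\Sigma$ is admissible and that $\phi:\R^n\to\R^m$ is separating and linear on its cones. Then $\phi$ is injective on each cone. The images form a simplicial fan $\phi(\Sigma)$, whose cones correspond to the orbits of cones of $\Sigma$. Every invariant map that is linear on the cones of $\Sigma$ and sufficiently close to $\phi$ on the ray generators is separating.
\end{lemma}
\begin{proof}
Injectivity on cones follows from admissibility. The set $\phi(C)\cap\phi(C')=\phi(C\cap GC')$ is convex and is a union of faces of $\phi(C)$, so it is a face. If $\phi(C)=\phi(C')$, then a translate of a relative interior point of $C$ lies in $C'$, so $C'=gC$ for some $g$. A nearby invariant map is the composition of $\phi$ with the homeomorphism from $\phi(\Sigma)$ to a perturbed fan, so it is separating.
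\end{proof}

\begin{lemma}\label{lem:local}
Let $G$ act orthogonally on $V$, and let $\phi:V\to\R^m$ be a separating PL map.
\begin{enumerate}\letters
\item For $p\in V$, the map $\phi_p(v)=\lim_{t\downarrow0}(\phi(p+tv)-\phi(p))/t$ is conical and separating for the stabilizer $G_p$.
\item If $p\neq0$ is fixed by $G$, then there is a conical separating map $\psi:p^\perp\to\R^{m-1}$.
\item If $V=\R^n$ and $p=(1,\dots,1)$, then $\psi$ can be chosen to be linear on the cones of a rational fan.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For small $v$ we have $\phi(p+v)=\phi(p)+\phi_p(v)$. For small $v$ and $w$, the points $p+v$ and $p+w$ are in one $G$-orbit exactly when $w\in G_pv$. Now use homogeneity.

(b) Replacing $\phi$ by $\phi_0$, we may assume that $\phi$ is conical. Then $\phi(p)\neq0$ and $\phi_p(v+cp)=\phi_p(v)+c\phi(p)$ for all $c\in\R$. Let $\psi$ be the restriction of $\phi_p$ to $p^\perp$, taken modulo $\R\phi(p)$. If $\psi(v)=\psi(w)$, then $v+cp\in Gw\subseteq p^\perp$ for some $c$. Hence $c=0$.

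(c) Choose an invariant complete simplicial fan in $p^\perp$ on whose cones $\psi$ is linear. The fixed space of every subgroup is rational. So we can move one generator from each orbit of rays slightly to a rational vector with the same stabilizer, and extend equivariantly. The new fan is rational and, by invariance of domain, complete. Compose $\psi$ with the equivariant homeomorphism from the new fan to the old one.
\end{proof}

\subsection{From separating to generating invariants}
\begin{proof}[Proof of Theorem~\ref{theo:2}]
Generators form a separating PL map. Conversely, suppose that there is a separating PL map $\R^n\to\R^m$. We construct $m$ generators, and then $m$ polynomial generators when $m>n$. Take $\psi$ from Lemma~\ref{lem:local}(c), and extend it to $\R^n$ so that it is constant in the direction $(1,\dots,1)$. By Lemma~\ref{lem:refine} there is an admissible unimodular fan $\Sigma$, with a strictly convex invariant function $H$, on whose cones $\psi$ and $e_1,\dots,e_n$ are linear.

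\smallskip
{\bf Step 1: $m$ generators.} We follow Beynon's method of simultaneous subdivision. The map $\phi=(e_n,\psi)$ is separating. By Lemma~\ref{lem:image} we may perturb it so that $\Delta=\phi(\Sigma)$ is rational. After rescaling its values on the rays, $\phi$ sends primitive ray generators to primitive ray generators.

Consider the star subdivision $\Delta'$ of $\Delta$ at a primitive vector $z$ in the relative interior of $\phi(C)$. Let $u$ be the sum of the primitive generators of $C$, and let $\Sigma'$ be the star subdivision of $\Sigma$ at the points of $Gu$. It is admissible and unimodular. The fan $\phi(\Sigma')$ is the star subdivision of $\Delta$ at $\phi(u)$, so it is combinatorially isomorphic to $\Delta'$. Composing $\phi$ with the corresponding homeomorphism gives a separating map $\phi'$ with $\phi'(\Sigma')=\Delta'$. It sends $Gu$ to $z$ and agrees with $\phi$ on the old ray generators.

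After finitely many such steps the image fan is unimodular. On each maximal cone the resulting map sends a basis of $\Z^n$ to part of a basis of $\Z^m$. So it has integer slopes and an integer left inverse there. Its $m$ components generate by Lemma~\ref{lem:criterion}.

\smallskip
{\bf Step 2: $m$ polynomial generators if $m>n$.} Return to the original fan $\Sigma$. Let $\Lambda$ be the lattice of functions in $\LL^G$ that are linear on its cones. Then $\Lambda\otimes\R$ is the space of all invariant functions that are linear on its cones. Let $\mathcal U\subseteq(\Lambda\otimes\R)^m$ be the set of separating $m$-tuples of strictly convex functions with positive slopes. By Lemma~\ref{lem:image} it is an open cone. After adding a large multiple of $e_n$ to $H$, the slopes of $H$ are positive, so $H$ is strictly increasing in the direction $(1,\dots,1)$. Hence
$$(H,\ H+\delta\psi_1,\ \dots,\ H+\delta\psi_{m-1})\in\mathcal U$$
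for small $\delta>0$, and $\mathcal U$ is nonempty.

For a maximal cone $C$, let $D_C:(\Lambda\otimes\C)^m\to\C^{m\times n}$ send a tuple to its matrix on $C$. This linear map is onto, because $e_1,\dots,e_n\in\Lambda$ restrict to a basis of the integer linear forms. So the set $Z$ where some $D_C$ has rank less than $n$ has codimension $m-n+1\geq2$.

Let $a=(e_1,\dots,e_n,0,\dots,0)$. Each $D_C(a)$ has a maximal minor equal to $\pm1$. The direction vectors of the lines through $a$ that meet $Z$ lie in a proper subvariety, and $\mathcal U\cap\Lambda^m$ is Zariski dense. So there is $b\in\mathcal U\cap\Lambda^m$ with $a+tb\notin Z$ for all $t\in\C$. The maximal minors of $D_C(a+tb)$ are then polynomials in $\Z[t]$ without a common complex zero. The ideal that they generate contains a positive integer $N_C$.

Let $t$ be a large multiple of $\prod_CN_C$, and put $f=a+tb$. A prime dividing all maximal minors of $D_C(f)$ would divide $N_C$, hence $t$, hence all maximal minors of $D_C(a)$. This is impossible, so $D_C(f)$ has an integer left inverse. Moreover $f=t(b+a/t)\in\mathcal U$. Thus the components of $f$ are separating polynomials, and they generate by Lemma~\ref{lem:criterion}.
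\end{proof}

\subsection{The upper bound}
We use a theorem of Sarkaria~\cite{Sarkaria}: \emph{a compact polyhedron of dimension $d\geq3$ embeds piecewise linearly in $\R^{2d}$ if any two of its nonsingular points can be joined by an arc containing at most one singular point.} The nonsingular points are the $d$-manifold points.

\begin{proof}[Proof of Theorem~\ref{theo:3}(a)]
If $n-r=1$, then $G$ is generated by a $2$-cycle $(i\ j)$. In this case $x_i\oplus x_j$, $x_i\odot x_j$ and the remaining variables are $n=2n-r-1$ generators.

Assume that $d=n-r-1\geq1$, and let $U$ be the orthogonal complement of the fixed space of $G$. Triangulate a sphere around the origin of $U$ by an invariant simplicial complex $K$ for which $L=K/G$ is again a simplicial complex. A second barycentric subdivision achieves this. Then $U/G$ is the cone over $L$.

We claim that $L$ embeds piecewise linearly in $\R^{2d}$. For $d\leq2$ it is a compact manifold, possibly with boundary, and the claim is classical. Let $d\geq3$. Two adjacent $d$-simplices of $K$ map either to the same simplex of $L$, or to two simplices with a common facet that lies in no other $d$-simplex. Any two $d$-simplices of $K$ are joined by a chain of adjacent ones. Hence the nonsingular points of $L$ form a connected manifold, and Sarkaria's theorem applies.

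Taking cones gives a separating PL map $U\to\R^{2d+1}$. Adding the $r$ sums of the coordinates over the orbits gives a separating PL map $\R^n\to\R^{2n-r-1}$. Since $2n-r-1>n$, Theorem~\ref{theo:2} provides polynomial generators.
\end{proof}

\subsection{Groups with $n$ generators}
A \emph{reflection} or \emph{rotation} is an orthogonal map whose fixed space has codimension $1$ or $2$, respectively. In $S_n$ the reflections are the $2$-cycles, and the rotations are the $3$-cycles and double transpositions. Lange~\cite{Lange} proved the following. \emph{For a finite orthogonal group $G$, the space $\R^n/G$ is a PL manifold, possibly with boundary, if and only if $G$ is generated by reflections and rotations. It is then PL homeomorphic to a closed half-space if $G$ contains a reflection, and to $\R^n$ otherwise.}

\begin{lemma}\label{lem:onto}
If $G$ contains no reflection, then every conical separating map $\phi:\R^n\to\R^n$ is onto and induces a PL homeomorphism $\R^n/G\to\R^n$.
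\end{lemma}
\begin{proof}
Let $\Sigma$ be an admissible fan on whose cones $\phi$ is linear. Let $C$ and $C'$ be the two maximal cones containing a given $(n-1)$-dimensional cone. If $gC=C'$, then by admissibility $g$ fixes their common facet pointwise, so $g$ is a reflection. Hence $\phi(C)\neq\phi(C')$ by Lemma~\ref{lem:image}, and these two cones lie on opposite sides of their common facet. The boundary of the support of $\phi(\Sigma)$ therefore lies in cones of codimension at least $2$. These do not disconnect $\R^n$, so the support is $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:4}]
By invariance of domain, $\mu(G)\geq n$. Suppose that $G$ is generated by reflections and rotations. Lange's theorem gives a PL embedding of $\R^n/G$ in $\R^n$. Its germ at the origin defines a conical separating map, so $\mu(G)=n$ by Theorem~\ref{theo:2}.

Conversely, let $\phi:\R^n\to\R^n$ be a separating PL map. Let $W$ be the normal subgroup generated by the reflections in $G$, and let $\Gamma$ be the stabilizer in $G$ of an open chamber of $W$. Then $G=W\rtimes\Gamma$, and $\Gamma$ contains no reflection. Averaging gives a point $p$ of the open chamber with $G_p=\Gamma$. By Lemmas~\ref{lem:local}(a) and~\ref{lem:onto}, $\R^n/\Gamma$ is PL homeomorphic to $\R^n$. So $\Gamma$ is generated by rotations, which proves the first assertion.

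If $G$ is generated by rotations, then it contains no reflection. Choose generators $f_1,\dots,f_n\in\LL^G$. The map $f$ is onto by Lemma~\ref{lem:onto}, so the surjection $\T(x)\to\T(x)^G$ given by $h\mapsto h\circ f$ is injective.

Conversely, suppose that an isomorphism $\T(x)\to\T(x)^G$ over $\T$ sends $x_i$ to $f_i$. Then $\mu(G)=n$, and $f$ is a separating PL map. It is a closed map, being an affine embedding on each cone of an admissible fan intersected with each of its finitely many pieces. If its image missed a point $c$, then for small $\delta>0$ the function $\max\{0,\delta-\max_i|x_i-c_i|\}$ would have the same image as the constant $0$. So $f$ induces a homeomorphism $\R^n/G\to\R^n$. By the first assertion and Lange's theorem, $G$ is generated by rotations.
\end{proof}

\section{Lower bounds for separating invariants}\label{sec:Separating}
\subsection{Involutions}
We use the classical theorem that \emph{$\RP^{2^a}$ has no topological embedding in $\R^{2^{a+1}-1}$} (see \cite[Chapter~III]{Thom}).

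\begin{proof}[Proof of Theorem~\ref{theo:3}(b)]
Put $d=2^a+1=n-r$. Then $\R^n\cong\R^r\oplus\R^d$, where $G$ acts trivially on $\R^r$ and by $\pm1$ on $\R^d$. Let $m=\mu(G)$. Applying Lemma~\ref{lem:local}(b) $r$ times gives a conical separating map $\psi:\R^d\to\R^{m-r}$. Then $\psi/\|\psi\|$ embeds $\RP^{d-1}$ in $S^{m-r-1}$. This embedding is not onto, because $\RP^{d-1}$ is not a sphere. Hence $m-r-1\geq2(d-1)$, that is, $m\geq2n-r-1$. Part (a) gives equality.
\end{proof}

\subsection{Elementary abelian groups}
Cohomology has coefficients in the field $\F_2$. We use the projective bundle formula \cite{Husemoller}: if $\xi$ is a real vector bundle of rank $n$ over a compact manifold $M$, then
$$H^*(P(\xi))=H^*(M)[z]\Big/\Big(\sum_iw_i(\xi)z^{n-i}\Big),$$
where $z$ is the first Stiefel--Whitney class of the tautological line bundle. Write $\overline w(\xi)=w(\xi)^{-1}$. The following lemma is the usual obstruction to immersions.

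\begin{lemma}\label{lem:SW}
Let a finite group $E$ act orthogonally on $V=\R^n$, and let $X\subseteq V$ be a compact invariant submanifold on which $E$ acts freely. Let $\xi$ be the bundle $(X\times V)/E$ over $X/E$. If $\overline w_D(\xi)\neq0$, then every continuous separating map $f:V\to\R^m$ has $m\geq n+D$.
\end{lemma}
\begin{proof}
For small $\delta>0$, all $u\in X$ and all unit vectors $y$, the points $u\pm\delta y$ lie in different orbits. The function $f(u+\delta y)-f(u-\delta y)$ is therefore nowhere zero. It is $E$-invariant, and odd in $y$. So the sum of $m$ copies of the tautological line bundle on $P(\xi)$ has a nowhere vanishing section, and $z^m=0$. On the other hand, when $z^{n-1+D}$ is written in the basis $1,z,\dots,z^{n-1}$, the coefficient of $z^{n-1}$ is $\overline w_D(\xi)\neq0$. Hence $m>n-1+D$.
\end{proof}

Let $E=(\Z/2\Z)^j$, so that $H^*(BE)=\F_2[t_1,\dots,t_j]$. For a linear form $\chi$, let $\R_\chi$ be the one-dimensional representation with first Stiefel--Whitney class $\chi$. For a space $W$ of linear forms, $\R[W]=\bigoplus_{\chi\in W}\R_\chi$ is the regular representation of a quotient of $E$, and so is a permutation representation. Let $W_i$ be the span of $t_1,\dots,t_i$, and put
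$$P_i(z)=\prod_{\chi\in W_i}(z+\chi),\qquad q_i=P_{i-1}(t_i).$$
We have $P_0(z)=z$. By induction $P_i$ is additive in $z$, and $P_i=P_{i-1}(P_{i-1}+q_i)$. It follows that $P_i(z)\equiv z^{2^i}$ modulo $(q_1,\dots,q_i)$ and that $P_i'(z)=q_1\cdots q_i$. Hence
\begin{equation}\label{eq:ideal}
I:=(q_1,\dots,q_j)=(t_1,t_2^2,\dots,t_j^{2^{j-1}}),\qquad P_i(1)\equiv1\pmod I,
\end{equation}
and logarithmic differentiation gives
\begin{equation}\label{eq:sum}
\sum_{\chi\in W_i}\frac1{1+\chi}=\frac{q_1\cdots q_i}{P_i(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:3}(c)]
Let $\lambda=\lfloor\log_2n\rfloor$. If $n\leq6\lambda$, the trivial group will do. Otherwise write
$$N=n-4\lambda=\sum_{i\in S}2^i$$
in binary, and let $j=\max S$. Since $2\leq N<n$, we have $1\leq j\leq\lambda$ and $|S|\leq\lambda$.

\smallskip
{\bf Step 1: a free submanifold.} The representation $U=\bigoplus_{i\in S}\R[W_i]$ has dimension $N$. It is the sum of $|S|$ trivial representations and $U_1,\dots,U_j$, where $U_l$ consists of
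$$d_l=|\{i\in S\mid i\geq l\}|\geq1$$
copies of $\bigoplus_{\chi\in t_l+W_{l-1}}\R_\chi$. Let $X$ be the product of the unit spheres in $U_1,\dots,U_j$. If $g\neq1$ and $l$ is the least index with $t_l(g)\neq0$, then $g$ acts on $U_l$ as $-1$. So $E$ acts freely on $X$. The quotient $X/E$ is an iterated projective bundle, of dimension
$$D=N-|S|-j\geq n-6\lambda.$$
By the projective bundle formula its cohomology ring is
$$A=\F_2[t_1,\dots,t_j]/(q_1^{d_1},\dots,q_j^{d_j}).$$
The polynomial $q_l$ is monic of degree $2^{l-1}$ in $t_l$, with coefficients in the earlier variables. So the products $\prod_lq_l^{b_l}t_l^{a_l}$ with $0\leq b_l<d_l$ and $0\leq a_l<2^{l-1}$ form a basis of $A$. Put $Q=\prod_lq_l^{d_l-1}$. Then $QI=0$ in $A$, and
$$\omega=Q\prod_lt_l^{2^{l-1}-1}$$
is a nonzero element of degree $D$.

\smallskip
{\bf Step 2: adding small orbits.} Let $S'=S\setminus\{j\}$. For each choice of $\chi_i\in W_i$, $i\in S'$, consider the permutation representation
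$$U\oplus\bigoplus_{l=1}^j(\R\oplus\R_{t_l})\oplus\bigoplus_{i\in S'}(\R\oplus\R_{\chi_i}).$$
Its dimension is at most $N+4\lambda=n$. Add trivial summands to obtain a representation $V$ of dimension $n$. The associated bundle $\xi$ on $X/E$ has
$$\overline w(\xi)=\prod_{i\in S}P_i(1)^{-1}\prod_{l=1}^j(1+t_l)^{-1}\prod_{i\in S'}(1+\chi_i)^{-1}.$$
We sum this over all choices of the $\chi_i$, using~\eqref{eq:sum} and $\prod_{i\in S'}q_1\cdots q_i=Q$. By~\eqref{eq:ideal}, multiplication by $P_i(1)$ fixes $Q$ in $A$. So the sum is
$$Q\prod_{l=1}^j(1+t_l)^{-1}.$$
Its component of degree $D$ is $Q$ times the sum of all monomials of degree $\sum_l(2^{l-1}-1)$. All of these monomials except $\prod_lt_l^{2^{l-1}-1}$ lie in $I$, so this component is $\omega\neq0$. Therefore $\overline w_D(\xi)\neq0$ for at least one choice of the $\chi_i$. For the corresponding subgroup of $S_n$, Lemma~\ref{lem:SW} gives $m\geq n+D\geq2n-6\lambda$.
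\end{proof}

\begin{thebibliography}{99}
\bibitem{Beynon} W.~M.~Beynon, \emph{Applications of duality in the theory of finitely generated lattice-ordered abelian groups}, Canad. J. Math. 29 (1977), 243--254.
\bibitem{BSM} B.~Blum-Smith and S.~Marques, \emph{When are permutation invariants Cohen--Macaulay over all fields?}, Algebra Number Theory 12 (2018), 1787--1821.
\bibitem{CIMP} J.~Cahill, J.~W.~Iverson, D.~G.~Mixon and D.~Packer, \emph{Group-invariant max filtering}, Found. Comput. Math. 25 (2025).
\bibitem{CHS} J.-L.~Colliot-Th\'el\`ene, D.~Harari and A.~N.~Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. 23 (2005), 161--170.
\bibitem{CLS} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem{Derksen} H.~Derksen, \emph{Tropical invariants for permutation group actions}, arXiv:2512.13452 (2025).
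\bibitem{Domokos} M.~Domokos, \emph{Typical separating invariants}, Transform. Groups 12 (2007), 49--63.
\bibitem{Husemoller} D.~Husemoller, \emph{Fibre bundles}, 3rd ed., Springer, 1994.
\bibitem{Kubo} S.~Kubo, \emph{The basic tropical polynomials generate the semifield of $r$-symmetric tropical rational functions}, arXiv:2608.06857 (2026).
\bibitem{Lange} C.~Lange, \emph{Characterization of finite groups generated by reflections and rotations}, J. Topol. 9 (2016), 1109--1129.
\bibitem{Noether} E.~Noether, \emph{Der Endlichkeitssatz der Invarianten endlicher Gruppen}, Math. Ann. 77 (1916), 89--92.
\bibitem{Sarkaria} K.~S.~Sarkaria, \emph{Embedding and unknotting of some polyhedra}, Proc. Amer. Math. Soc. 100 (1987), 201--203.
\bibitem{Thom} R.~Thom, \emph{Espaces fibr\'es en sph\`eres et carr\'es de Steenrod}, Ann. Sci. \'Ecole Norm. Sup. 69 (1952), 109--182.
\end{thebibliography}
\end{document}
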